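# Van Hove pairing and the transition temperature of bilayer cuprates at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the weak-coupling asymptotics of $T_c$ for single-layer and bilayer Hubbard models with a saddle point at the Fermi level, keeping all scattering channels. For every non-nested quadratic saddle the first instability is $d_{x^2-y^2}$ pairing, with $\ln(t/T_c)\simeq 4\pi^2Ct/U$, and we determine $C$. For the $t$–$t'$ layer with $0.277\le|t'|/t<1/2$ it equals $(\sqrt3-1)/[2\,\mathrm{arcosh}(t/2|t'|)]$. Momentum-independent interlayer hopping doubles $\ln(t/T_c)$. The cuprate hopping $t_\perp(\cos k_x-\cos k_y)^2/4$ can instead raise $T_c$ by a factor exponentially large in $t/U$. We give the criterion for this and verify it for a published model of BSCO.

---

Whether single-particle hopping between CuO$_2$ planes helps or harms $d$-wave superconductivity is still unsettled. With the simplest dispersion it weakens the pairing [1]. Liechtenstein, Gunnarsson, Andersen and Martin [2] used LDA-derived bands, in which this hopping is strongly anisotropic. Solving the fluctuation-exchange (FLEX) equations numerically, they found saddle points close to the Fermi level and a $T_c$ within one percent of the single-layer value. Later FLEX and variational Monte Carlo studies found no enhancement from such hopping [3,4]. Higher temperatures have been obtained at large interlayer hopping, but in the $s_\pm$ channel [5].

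A saddle point at the Fermi level is also the case in which controlled weak-coupling theory [6,7] breaks down. The Cooper bubble then diverges as a squared logarithm, and three other bubbles as single logarithms. The two-patch renormalization group [8,9] treats the squared logarithm only approximately. Irkhin, Katanin and Katsnelson [10] integrated it, and the full parquet equations, numerically. They found $d$-wave pairing only at small $U$, on a scale exponentially small in $t/U$. Other numerical flows indicate a critical point between pairing and ferromagnetism near $|t'|=t/3$ [11], or a range where all couplings decrease, with ferromagnetism retreating to $|t'|=t/2$ as $U\to0$ [12]. Recent work has concentrated on a single saddle [13,14]. To our knowledge the limit of $U\ln(t/T_c)$ has not been found, even for one layer.

In this paper we calculate this limit for one and two layers. In it, the numerical finding of Ref. [2] that $T_c$ is not lowered is replaced by an explicit criterion for $T_c$ to be raised. We first reduce the diagram series to equations in one scale variable. This step uses power counting, as is usual in weak-coupling theory [6]; we do not prove that the series converges. We then solve the reduced equations for $U\to0$ with error estimates.

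The model has an on-site repulsion $U$ in each plane, and bonding ($+$) and antibonding ($-$) bands [2]

$$
\begin{aligned}
\varepsilon_\pm({\bf k})={}&-2t(\cos k_x+\cos k_y)-4t'\cos k_x\cos k_y\\
&-2t''(\cos2k_x+\cos2k_y)\mp t_\perp(\cos k_x-\cos k_y)^2/4 .
\end{aligned}\tag{1}
$$

Consider one layer first. In polar coordinates around X$(\pi,0)$ and Y$(0,\pi)$, the energy measured from the saddle is

$$
\varepsilon_{X,Y}({\bf p})=tp^2(R\mp\cos2\theta),\qquad R=(4t''-2t')/t .\tag{2}
$$

The saddles are nested at $R=0$ and become extended as $R\to1$. We fix $0<R<1$ and place the renormalized saddles at the Fermi level. The rest of the Fermi surface is assumed regular and not nested. As in Ref. [2], $T_c$ is defined by the linearized gap equation. Put

$$
u=\frac{U}{4\pi^2t},\qquad s=\sqrt{1-R^2},\qquad z=\mathrm{arcosh}\frac1R .
$$

Our result for one layer is

$$
\lim_{u\to0}u\ln\frac{t}{T_c}=C(R)=\min\Big\{\frac{\sqrt3-1}{2z},\ \frac s2\,\beta(sz)\Big\}.\tag{3}
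$$

Here $\beta(\gamma)$ is the largest $b$ for which

$$
\int_0^\infty(\Psi'^2+b\,v\Psi^2)\,dy\ge0,\qquad v=1-2\gamma f+f^2,\quad f=\frac1{1+y^2},\tag{4}
$$

holds for all decaying $\Psi(y)$, with no condition at $y=0$.

For $\gamma\le1$ we have $v\ge0$ and $\beta=\infty$. The first entry of (3) therefore applies whenever $sz\le1$, which holds for $R\ge0.553$. For $\gamma>1$, $\beta$ is finite because $v(0)<0$. It is positive because $\Psi^2\le2\|\Psi\|\|\Psi'\|$ gives $\beta\ge[\pi(\gamma-\frac14)]^{-2}$.

To derive (3), divide the neighborhood of each saddle into shells labelled by $\ell=\ln(1/p^2)$, and let $L=\ln(t/T)$. We measure bubbles in units of $1/4\pi^2t$. A shell $d\ell$ contributes $\nu\,d\ell$ to the density of states of one saddle. It contributes $z\,d\ell$ to the X–Y particle-hole bubble and $c\,d\ell$ to the X–Y particle-particle bubble. Angular integration with (2) gives the known values [10]

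$$
\nu=\frac1s,\qquad z=\int_0^{\arccos R}\frac{d\phi}{\cos\phi},\qquad c=\frac{\arcsin R}{R}.
$$

The Cooper bubble at small total momentum $P$ contains a further factor $\int d\varepsilon/\varepsilon$, taken between $\max(T,tpP)$ and $tp^2$. A shell $x$ thus contributes $n(x)\,dx$, where

$$
n(x)=\begin{cases}\nu(L-x), & P=0,\\[2pt] \nu(\ell-x)/2, & P\ \text{on a shell }\ell,\ \ x<\ell\le L .\end{cases}\tag{5}
$$

Frequencies of order $tP^2$ do not affect this estimate. A cancellation of the resulting squared logarithm in the spin vertex was reported for a single saddle in Ref. [13]. We find none on the lattice. The bubble $\Pi$ is a sum of positive terms, and it enters the second-order Landau function directly, as $-U^2\Pi({\bf p+p'})$.

The second line of (5) assumes a generic direction of ${\bf P}$. The four arms of the bare Fermi surface are almost straight near a saddle, so momenta along an arm produce additional logarithms of the angle. This is why the parquet equations of Ref. [10] need two variables for each momentum. However, the self-energy changes the shape of a saddle [15]. We now show that it bends the arms and so cuts these logarithms off.

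Set $t=1$ and $p_\pm=\sqrt{1+R}\,p_y\pm\sqrt{1-R}\,p_x$, so that

$$
\varepsilon_X=p_+p_-,\qquad \varepsilon_Y=(Rp_+-p_-)(p_+-Rp_-)/s^2 .
$$

The particle-hole spectrum of Y is proportional to $\min(1,\Omega/|\varepsilon_Y({\bf q})|)$ [15]. Integrating it against $-\mathrm{sgn}\,\varepsilon_X/(\Omega+|\varepsilon_X|)$ gives the static second-order self-energy at X due to X–Y scattering. Up to a constant,

$$
\Sigma({\bf k})\propto u^2\!\int\! d^2p\ \mathrm{sgn}\,\varepsilon_X({\bf p})\,\big[\ln m+h(|\varepsilon_X({\bf p})|/m)\big],
$$

where $m=|\varepsilon_Y({\bf p-k})|$ and $h(a)=(1+a)\ln(1+a)-a\ln a$.

Take ${\bf k}$ on the arm $k_-=0$, put $p_+=wp_-$, and expand to second order in $k_+$. In the term containing $h$, shift $w$ so that the derivatives act on $\varepsilon_X$, and use $h''=-1/[a(1+a)]$. The result is $\Sigma\propto u^2Jk_+^2\ln(1/|k_+|)$, with

$$
J=2\Big(R+\frac1R\Big)-{\rm P}\!\!\int\frac{dw}{w\,[m(w)+|w|]},\qquad m(w)=\frac{|(Rw-1)(w-R)|}{s^2}.
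$$

On $(-1,0)$, $(0,R)$ and $(R,1)$ the bracket equals $R/s^2$ times $1+w^2-2w/R$, $\ 1+w^2-2Rw$ and $2w/R-1-w^2$, respectively. The substitution $w\to1/w$ covers the rest of the line. Elementary integration gives

$$
\tfrac12RJ=1+R^2-s\big[R\arcsin R+\ln(1+s)+(1-s)\ln(1/R)\big].\tag{6}
$$

The three subtracted terms are at most $R^2$, $\ln2$ and $1/(2e)$. Hence $J>0$ for all $R$.

The remaining second-order diagrams contain vertices that decay with $\ell$, as Eq. (11) below shows, so they cannot cancel (6) over a range of shells. The arms therefore turn through an angle of order $u^2$ per unit of $\ell$. For $L=O(1/u)$ the total rotation is $O(u)$ and leaves $R$ unchanged. It does limit the angular logarithms to $O(\ln u^{-1})$, which is negligible on the scales $\ell\gtrsim u^{-1/2}$ that determine $T_c$.

We can now count powers. After rescaling $p$ and $\omega\sim p^2$, each shell contains an ordinary Fermi surface with velocity of order one, curvature of order $u^2$ and coupling $O(u)$. The only marginal interactions under this rescaling are the momentum-independent four-leg vertices. Distant shells communicate through these alone, since other couplings decay as powers of the ratio of the radii.

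Within a shell, the only loop that gives more than powers of $\ln u^{-1}$ is the Cooper bubble at a total momentum much smaller than the radius [16]. We sum these bubbles to all orders. Any other loop costs a factor $u$, up to powers of $\ln u^{-1}$. One such loop per shell must be kept, because there are $O(1/u)$ shells. Two on the same shell give a relative correction of order $u^2L\to0$. The same estimate shows that the quasiparticle weight tends to one. The regular parts of the Fermi surface act like a few extra shells near $\ell=0$.

Let $g_1,\dots,g_4$ be the X–Y exchange, X–Y density, XX$\to$YY pair transfer and intra-saddle vertices, in units of $4\pi^2t$. Their total momentum and both transfers lie on shell $\ell$, modulo $(\pi,\pi)$. Let $I_\pm$ be the part of $g_4\pm g_3$ that is irreducible in the Cooper channel. In each reducible diagram we select the loop on the innermost shell [17]. The blocks on its two sides then sum to the $g_i$ on that shell. With the standard spin factors [9,10],

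$$
\begin{aligned}
g_1'&=2zg_1(g_2-g_1)-2cg_1g_2+2\nu g_1g_4,\\
g_2'&=z(g_2^2+g_3^2)-c(g_1^2+g_2^2)+2\nu(g_1-g_2)g_4,\\
I_\pm'&=\nu(g_1^2+2g_1g_2-2g_2^2+g_4^2)\pm2zg_3(2g_2-g_1).
\end{aligned}\tag{7}
$$

The initial values are $g_1=g_2=u$, $I_+=2u$ and $I_-=0$.

When pairs on shells $x$ and $x'$ scatter, the larger momentum sets the transfer. The Cooper kernel is therefore $I_\pm(\min(x,x'))$, and $g_4\pm g_3=\Gamma_\pm(\ell)$, where

$$
\Gamma_\pm(x)=I_\pm(x)-\frac\nu2\int_0^\ell I_\pm(\min(x,x'))\,(\ell-x')\,\Gamma_\pm(x')\,dx' .\tag{8}
$$

The gap equation is the homogeneous version of (8), with upper limit $L$ and weight $\nu(L-x')$. The lower sign describes $d_{x^2-y^2}$ pairing and the upper sign $s$-wave pairing.

Gaps that differ between the arms of one saddle (triplet, $d_{xy}$, $g$-wave) do not couple to a momentum-independent vertex. Their kernel is of order $u^2$ and short-ranged in $x-x'$, so their eigenvalues are of order $u^2L\to0$, again up to powers of $\ln u^{-1}$. Equations (7) and (8) are thus the complete reduced problem. The two-patch scheme differs from it by replacing (8) with a differential equation for $g_4\pm g_3$.

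A kernel that depends on $\min(x,x')$ is equivalent to a second-order differential equation, as in Ref. [18]. Define

$$
K_\ell[\Psi]=\int_0^\ell\frac{\Psi'^2\,dx}{\nu(\ell-x)},\qquad V^\pm_\ell[\Psi]=I_\pm(0)\Psi(0)^2+\int_0^\ell I_\pm'\Psi^2dx .
$$

With $\Psi(x)=1-\int_x^\ell n\Gamma$, Eq. (8) reads $\Psi'=n\Gamma$, $\ \Gamma'=I'\Psi$ and $\Gamma(0)=I(0)\Psi(0)$. These are the Euler equations of $2K_\ell+V_\ell$, and the stationary value is $\Gamma(\ell)$. The analogous substitution in the gap equation shows that the normal state is stable when

$$
K_L+V_L^\pm>0\quad\text{for all nonzero }\Psi\text{ with }\Psi(L)=0 .\tag{9}
$$

Stability at $L$ implies stability at every $\ell<L$, as one sees by extending $\Psi$ by zero. In a stable state the stationary point is therefore a minimum:

$$
g_4\pm g_3=\min_{\Psi(\ell)=1}\,(2K_\ell+V^\pm_\ell).\tag{10}
$$

We next find the vertices in a stable state with $L\le1/(2zu)$. Suppose that all $|g_i|\le3u$ up to $\ell$, so that $I_\pm'=O(u^2)$. Let $D=u^{-2/3}$ and write $\Psi=\chi+\varphi$ with $\varphi(\ell)=0$. The Schwarz inequality gives $\varphi(x)^2\le\frac12\nu(\ell-x)^2K_\ell[\varphi]$.

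For $\ell\le D$, choose $\chi$ to be the minimizer of (10) at $I'=0$:

$$
\chi=1-\tfrac14\Gamma^0\nu(\ell-x)^2,\qquad \Gamma^0=\frac{I(0)}{1+I(0)\nu\ell^2/4}.
$$

The functional at $\chi$ is then $\Gamma^0+O(u^2D)$. For $\ell>D$, choose $\chi=\max\{0,1-(\ell-x)^2/D^2\}$. Now $K_\ell[\chi]=2/(\nu D^2)$, and both $\Gamma^0$ and the functional at $\chi$ are $O(u^{4/3})$.

In either case the terms linear in $\varphi$ are at most of order $(u^2D^2+D^{-1})K_\ell[\varphi]^{1/2}$, and the prefactor is $O(u^{2/3})$. By (9), the terms quadratic in $\varphi$ are at least $K_\ell[\varphi]$. Minimizing over $\varphi$ thus changes the value by $O(u^{4/3})$. We obtain

$$
g_3,\ g_4=uf(y)+O(u^{4/3}),\qquad y=\ell\sqrt{u\nu/2}.\tag{11}
$$

This is Kanamori screening [19]. It removes $g_3$ and $g_4$ at $\ell\sim u^{-1/2}$, long before the Stoner scale $\ell\sim1/u$.

By (11), the terms with $g_3$ and $g_4$ in the first two lines of (7) integrate to $O(u^{4/3})$. Without them the equations can be solved exactly, as substitution confirms:

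$$
\frac{g_2}{g_1}=r\equiv1+zu\ell,\qquad \frac u{g_2}=2-r+\frac cz\Big(r-\frac1r\Big).\tag{12}
$$

Since $1\le r\le3/2$, this solution obeys $0<g_1\le g_2\le2u$. By Gronwall's inequality the true $g_1,g_2$ differ from it by $O(u^{4/3})$. The assumed bound $3u$ is thus never reached, and by continuity (11) and (12) hold for all $\ell\le L$.

The logarithmic derivative of each spin or charge response vertex is a linear combination of the $g_i$ [9]. These vertices are therefore renormalized only by finite factors. No ferromagnetic, density-wave or nematic instability precedes pairing.

Inserting (11) and (12) in (7) gives the pairing kernel,

$$
I_\pm'=\nu g_1^2(1+2r-2r^2)+\nu u^2f^2\pm2zu\,g_1(2r-1)f+O(u^{7/3}).\tag{13}
$$

It can be attractive in two separate ranges of $\ell$. Write $\tau=uL$.

The first range is $y=O(1)$. There $r\to1$ and $I_-'\simeq\nu u^2v(y)$, with $\gamma=z/\nu=sz$. This is the familiar exchange of antiferromagnetic fluctuations, and its threshold $\gamma=1$ is the value $|t'|/t\approx0.276$ known from Ref. [20]. For a fixed $\Psi(y)$ of compact support, $K_L+V_L^-$ becomes a positive multiple of the form (4) with $b=2\nu\tau$. Stability therefore fails for small $u$ if $\tau>s\beta/2$.

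The second range is $\ell\sim1/u$. There $f\to0$ and

$$
I_\pm'\simeq\tfrac\nu2\,\big[3g_1^2-(2g_2-g_1)^2\big].
$$

A singlet pair at X is repelled by the spin fluctuations at Y and attracted by the charge fluctuations at Y. By (12), the attraction wins when $2r-1>\sqrt3$, that is, for

$$
u\ell>\tau_*=\frac{\sqrt3-1}{2z}.
$$

This point lies inside the range where (12) was established. If $\tau>\tau_*$, take $\Psi$ to be a fixed smooth function of $u\ell$ supported in $(\tau_*,\tau)$. Then $K_L=O(u^2)$, while $V_L^\pm$ is negative and of order $u$. Stability fails again.

It remains to show that the state is stable for $\tau<C(R)$. Otherwise there is a first $L\le\tau/u$ at which (9) fails, and (13) holds up to that $L$. Replace $L-x$ in $K_L$ by $\tau/u$, which only lowers the form. Since $b=2\nu\tau<\beta$, the form (4) is at least a positive multiple of $\int\Psi'^2$ and has no zero mode. Its continuous spectrum starts at $b>0$. It is therefore at least $\delta\int\Psi^2$ for some $\delta>0$.

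Choose a small fixed $\eta$. By (13), $I_\pm'/\nu u^2\ge v-O(\eta)$ for $u\ell\le\eta$. For $\eta/2\le u\ell\le\tau<\tau_*$ the same ratio exceeds a positive constant. Split $\Psi$ between these two regions with smooth functions of $u\ell$ whose squares add to one. In the variable $y$ this costs $O(u/\eta^2)\int\Psi^2$. The form is thus strictly positive for small $u$, a contradiction. This establishes (3).

The symmetry is always $d_{x^2-y^2}$. As long as $g_3\ge0$, Eq. (7) gives $V^+-V^-\ge2u\Psi(0)^2$. A nonzero solution of the Euler equations has $\Psi(0)\ne0$, so (10) keeps $g_3$ strictly positive. For the same reason, a zero mode of $K_L+V_L^+$ would make $K_L+V_L^-$ negative. The $d$-wave instability therefore comes first, although in the second mechanism the $s$-wave threshold has the same leading asymptotics.

Moving the saddles a distance $E$ from the Fermi level ends the shells at $\ell=\ln(t/|E|)$. This only restricts the functions allowed in (9). At a regular filling $\ln(t/T_c)$ is at least of order $u^{-2}$ [6]. Thus (3) also gives the highest $T_c$ as a function of doping, when X and Y are the only saddles.

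We now turn to the bilayer, with $t_\perp>0$ fixed as $U\to0$. Only one band can have its saddles at the Fermi level, and the repulsion within that band is $U/2$. The other band supplies a regular Fermi surface. Its Cooper bubble is a single logarithm and the interband bubbles are finite, so it again acts like a few shells near $\ell=0$. Near X and Y,

$$
(\cos k_x-\cos k_y)^2/4=1-p^2/2+O(p^4),
$$

so the interlayer hopping also changes the shape of the saddles. Applying (3) with $u\to u/2$ gives

$$
\lim_{u\to0}u\ln\frac t{T_c^\pm}=2C(R_\pm),\qquad R_\pm=R\pm\frac{t_\perp}{2t},\tag{14}
$$

for $0<R_\pm<1$.

Two effects compete in (14): the interaction is halved, but the antibonding saddles are better nested than those of one layer. A momentum-independent $t_\perp$ leaves $R$ unchanged, and so doubles $\ln(t/T_c)$. With the cuprate form factor, the ratio of $T_c^-$ to the optimal single-layer $T_c$ is

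$$
\exp\big\{[C(R)-2C(R_-)+o(1)]/u\big\}.\tag{15}
$$

For $R\ge0.553$ this ratio diverges if $z(R_-)>2z(R)$. Using $\cosh2z=2/R^2-1$, the condition becomes

$$
\frac{2R(1-R)(2+R)}{2-R^2}<\frac{t_\perp}t<2R .\tag{16}
$$

The lower threshold is sharp when $R_-\ge0.553$ as well. It vanishes as $6(1-R)$, so a small interlayer hopping suffices when the saddle is nearly extended.

As an example, take the BSCO parameters as printed in Ref. [2]: $t'/t=-0.3$, $t''/t'=0.2$ and $t_\perp/t=0.3$. Both bands satisfy $\partial\varepsilon_\pm/\partial\cos k_x\le-0.32t$, so X and Y are their only saddles. The single layer has $R=0.36$, $s>0.932$, $\gamma<1.57$ and $\tau_*>0.21$. The antibonding band has $R_-=0.21$, $s<0.978$ and $\gamma>2.19$.

For the antibonding band, insert $\Psi=1/(9+y^2)$ in (4). Relative to $\int\Psi^2$, the integrals of $\Psi'^2$, $f\Psi^2$ and $f^2\Psi^2$ are $1/18$, $7/16$ and $19/64$. Hence $\beta<0.0898$.

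For the single layer, $\int(\Psi'+\phi\Psi)^2\ge0$ gives $\int\Psi'^2\ge\int(\phi'-\phi^2)\Psi^2$ whenever $\phi(0)=0$. Choose $\phi=y/\sqrt{8(2+y^2)}$, for which

$$
\phi^2=\frac{1-f}{8(1+f)}\le\frac{(1-f)(1-f/2)}8,\qquad \phi'=\frac14\Big(\frac{2f}{1+f}\Big)^{3/2}.
$$

Then

$$
\tfrac15v+\phi'-\phi^2\ge0.075-0.4405f+0.1375f^2+\phi' .
$$

We have $\phi'\ge f/4$ for $f\ge1/4$, and $\phi'\ge f^2$ for $f\le1/4$. Both resulting quadratics have negative discriminant, so $\beta\ge1/5$. Together the two bounds give

$$
2C(0.21)<0.088<0.093<C(0.36).\tag{17}
$$

For these hopping integrals the bilayer $T_c$ exceeds the optimal single-layer value by a factor exponentially large in $t/U$.

The outcome does depend on the band. Reversing the sign of $t''$ gives $R=0.84$ and $R_-=0.69$. Condition (16) then fails, and $\ln(t/T_c)$ is larger in the bilayer by a factor of about $1.33$.

These are statements about the limit $U\to0$. Balancing $K_L$ against $V_L$ near $\tau_*$ suggests relative corrections of order $u^{1/4}$, so the formulas are not quantitative at the value $U=6.4t$ of Ref. [2]. The strong band flattening and the reduced splitting found there do not occur in our limit, and the enhancement of $T_c$ does not require them.

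In conclusion, a weakly repulsive Hubbard layer at a non-nested van Hove filling becomes a $d_{x^2-y^2}$ superconductor before any magnetic instability, at the temperature given by (3). Where antiferromagnetic exchange is too weak, pairing is produced by the charge fluctuations of the other saddle, and the exponent has a closed form. In a bilayer, isotropic hopping lowers the optimal $T_c$. The anisotropic cuprate hopping improves the nesting of the antibonding saddles and raises $T_c$ whenever $2C(R-t_\perp/2t)<C(R)$.

---

[1] N. Bulut *et al.*, Phys. Rev. B **45**, 5577 (1992); R. T. Scalettar *et al.*, Phys. Rev. B **50**, 13419 (1994).

[2] A. I. Liechtenstein, O. Gunnarsson, O. K. Andersen, and R. M. Martin, arXiv:cond-mat/9509101.

[3] K. Nishiguchi *et al.*, arXiv:1212.6320.

[4] A. Iwano and Y. Yamaji, arXiv:2207.04205.

[5] M. Kitatani, Y. Nomura, S. Sakai, and R. Arita, arXiv:2610.04855.

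[6] S. Raghu, S. A. Kivelson, and D. J. Scalapino, Phys. Rev. B **81**, 224505 (2010); W. Cho *et al.*, arXiv:1305.2228.

[7] F. Šimkovic, X.-W. Liu, Y. Deng, and E. Kozik, Phys. Rev. B **94**, 085106 (2016).

[8] I. E. Dzyaloshinskii, Sov. Phys. JETP **66**, 848 (1987); H. J. Schulz, Europhys. Lett. **4**, 609 (1987); P. Lederer, G. Montambaux, and D. Poilblanc, J. Physique **48**, 1613 (1987).

[9] N. Furukawa, T. M. Rice, and M. Salmhofer, arXiv:cond-mat/9806159.

[10] V. Yu. Irkhin, A. A. Katanin, and M. I. Katsnelson, Phys. Rev. B **64**, 165107 (2001).

[11] C. Honerkamp and M. Salmhofer, arXiv:cond-mat/0109392.

[12] A. A. Katanin and A. P. Kampf, Phys. Rev. B **68**, 195101 (2003).

[13] R. Ojajärvi, A. V. Chubukov, Y.-C. Lee, M. Garst, and J. Schmalian, arXiv:2408.05572.

[14] I. S. Tupitsyn *et al.*, arXiv:2605.28761.

[15] J. González, F. Guinea, and M. A. H. Vozmediano, Nucl. Phys. B **485**, 694 (1997).

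[16] R. Shankar, Rev. Mod. Phys. **66**, 129 (1994).

[17] This is Sudakov's method; see B. Roulet, J. Gavoret, and P. Nozières, Phys. Rev. **178**, 1072 (1969).

[18] D. T. Son, Phys. Rev. D **59**, 094019 (1999).

[19] J. Kanamori, Prog. Theor. Phys. **30**, 275 (1963).

[20] J. V. Alvarez, J. González, F. Guinea, and M. A. H. Vozmediano, J. Phys. Soc. Jpn. **67**, 1868 (1998).
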